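\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cvbar}{\overline{\mathrm{cv}}_r}
\newcommand{\HH}{\mathsf H}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Hausdorff dimension of Cannon--Thurston laminations]{On the Hausdorff dimension of Cannon--Thurston laminations for word-hyperbolic groups}
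\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Kapovich proved that attracting laminations of free group automorphisms, and ending laminations of atoroidal fully irreducible automorphisms, have Hausdorff and packing dimension $0$. We compute these dimensions for the Cannon--Thurston lamination $\Lambda$ of any convergence action of a non-elementary word-hyperbolic group $G$ with a non-constant Cannon--Thurston map. The entropy of $\Lambda$ equals the largest critical exponent $e$ of a point stabilizer. For a visual metric on $\partial G$ with parameter $a$, the set of endpoints of $\Lambda$ and the preimage of the non-conical limit set have Hausdorff and packing dimension $e/\log a$, and $\Lambda$ has dimension $2e/\log a$. All these dimensions vanish exactly when the point stabilizers are virtually cyclic. This settles the five problems posed in Kapovich's paper. We also deduce a Birman--Series theorem for free groups: the union of all attracting laminations, all dual laminations of arational trees and all Cannon--Thurston laminations with cyclic point stabilizers has packing dimension $0$.
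\end{abstract}

\maketitle

\section{Introduction}

Birman and Series~\cite{BS} proved that the complete simple geodesics on a closed hyperbolic surface, taken all together, cover a set of Hausdorff dimension $1$. At infinity this means that the endpoints of their lifts form a subset of the circle of dimension $0$. For a non-elementary word-hyperbolic group $G$ the role of geodesic laminations is played by \emph{abstract algebraic laminations}. These are the closed subsets $L$ of $\partial^2G=\partial G\times\partial G-\diag$ that are invariant under $G$ and under the flip of coordinates. We write $\E_L\subseteq\partial G$ for the set of endpoints of the leaves of $L$, and $\dim_H$, $\dim_p$ for Hausdorff and packing dimension.

I.~Kapovich~\cite{Kap} obtained an analog of the Birman--Series theorem for the free group $F_r$, $r\ge2$. His main theorem \cite[Theorem~1.1]{Kap} says that if $L$ is an attracting lamination of an exponentially growing $\phi\in\Out(F_r)$, then $L$ and $\E_L$ have Hausdorff and packing dimension $0$. He deduced the same for the Cannon--Thurston lamination of $F_r\le F_r\rtimes_\phi\mathbb Z$ when $\phi$ is atoroidal and fully irreducible. The proofs rest on complexity estimates for substitutions and free group automorphisms, in particular on a theorem of Hilion and Levitt~\cite{HL}. The paper ends with five problems. They ask whether dimension $0$ persists for preimages of non-conical limit points, for reducible atoroidal automorphisms, for arational trees, for convex cocompact subgroups of $\Out(F_r)$, and finally for arbitrary convergence actions of word-hyperbolic groups.

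We work in the last of these settings. Suppose that $G$ acts as a convergence group on a compact metrizable space $Z$. A \emph{Cannon--Thurston map} is a continuous equivariant map $\pi:\partial G\to Z$. It determines the \emph{Cannon--Thurston lamination} $\Lambda$ and a subset $\B\subseteq\partial G$:
\[
\Lambda=\{(p,q)\in\partial^2G:\pi(p)=\pi(q)\},\qquad
\B=\{p:\pi(p)\text{ is not a conical limit point}\}.
\]
Fix a properly discontinuous cocompact isometric action of $G$ on a proper geodesic space $X$ with base-point $x_0$, and a visual metric on $\partial X=\partial G$ with parameter $a>1$. Products carry the supremum metric. The \emph{critical exponent} of a subgroup $P\le G$ is
\[
e(P)=\limsup_{t\to\infty}\frac1t\log\#\{g\in P:d_X(x_0,gx_0)\le t\}.
\]
The \emph{entropy} $h(L)$ of a lamination is the exponential growth rate of the number of segments of its leaves (Definition~\ref{d:ent}). For the Cayley tree of $F_r$ it is the topological entropy of the laminary language. We denote the stabilizer of $z\in Z$ by $G_z$. Finite groups count as virtually cyclic, and the empty set has dimension $0$.

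The following theorem, proved in Section~\ref{s:CT}, is our main result.

\begin{thm}\label{t:A}
Let $G$ be a non-elementary word-hyperbolic group acting as a convergence group on a compact metrizable space $Z$, and let $\pi:\partial G\to Z$ be a non-constant Cannon--Thurston map. Then
\[
h(\Lambda)=\max_{z\in\pi(\partial G)}e(G_z),
\]
and in particular the maximum is attained. Moreover,
\[
\dim_H\E_\Lambda=\dim_p\E_\Lambda=\dim_H\B=\dim_p\B=\frac{h(\Lambda)}{\log a},
\qquad
\dim_H\Lambda=\dim_p\Lambda=\frac{2h(\Lambda)}{\log a}.
\]
These numbers are $0$ if and only if $G_z$ is virtually cyclic for every $z\in\pi(\partial G)$.
\end{thm}

Thus the answer to both parts of \cite[Problem~10.5]{Kap} is positive precisely when the point stabilizers are virtually cyclic. The other case does occur (Remark~\ref{r:ex}). Nothing is assumed about the size of the fibers of $\pi$, the stabilizers need not be finitely generated, and $Z$ need not be the boundary of a hyperbolic space. The first consequence, proved in Section~\ref{s:app}, concerns the usual sources of Cannon--Thurston maps.

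\begin{cor}\label{c:B}
Let $G$ be a non-elementary word-hyperbolic group which is either a subgroup of a word-hyperbolic group $\Gamma$ or a discrete subgroup of $\mathrm{Isom}(\mathbb H^n)$. Suppose that the Cannon--Thurston map from $\partial G$ to $\partial\Gamma$, respectively to $\partial\mathbb H^n$, exists. Then $h(\Lambda)=0$, and $\Lambda$, $\E_\Lambda$ and $\B$ have Hausdorff and packing dimension $0$.
\end{cor}

This answers Problems~10.1, 10.2 and 10.4 of \cite{Kap} affirmatively. It contrasts with the picture on the sphere, where by a theorem of Mj and Yang~\cite{MY} the non-conical limit set of a finitely generated geometrically infinite Kleinian group has Hausdorff dimension $2$. Theorem~\ref{t:A} also computes the dimension of the dual lamination $L(T)$ of every tree $T$ with dense orbits in the closure $\cvbar$ of Outer space (Corollary~\ref{c:trees}), which covers Problem~10.3.

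The Birman--Series theorem treats uncountably many laminations at once, whereas the unions considered in \cite{Kap} are countable. Our second consequence, also proved in Section~\ref{s:app}, removes this restriction. It also replaces $\E_L$ by the larger set $\A_L$ of points \emph{asymptotic} to $L$, whose geodesic rays accumulate only on leaves of $L$ (Definition~\ref{d:asym}). It contains Theorem~1.1 and Corollary~1.3 of \cite{Kap}.

\begin{thm}\label{t:C}
Let $r\ge2$ and let $\mathfrak L$ be the family of laminations on $F_r$ consisting of
\begin{enumerate}
\item the attracting laminations of all exponentially growing elements of $\Out(F_r)$;
\item the dual laminations of all $T\in\cvbar$ with dense orbits and cyclic point stabilizers, in particular of all arational trees;
\item the Cannon--Thurston laminations of all convergence actions of $F_r$ that have cyclic point stabilizers and admit a Cannon--Thurston map.
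\end{enumerate}
Then, for every visual metric, the sets $\bigcup_{L\in\mathfrak L}\A_L\subseteq\partial F_r$ and $\bigcup_{L\in\mathfrak L}L\subseteq\partial^2F_r$ have Hausdorff and packing dimension $0$.
\end{thm}

Several earlier results bear on special cases. Namazi, Pettet and Reynolds \cite[Proposition~4.2]{NPR} proved that legal laminations of reduced unfolding sequences have zero entropy. Coulbois and Hilion~\cite{CH} bounded the index of $L(T)$ for trees with dense orbits. Cannon--Thurston maps were shown to be uniformly finite-to-one for certain extensions of free groups in \cite{KL,DKT}, and recently, by Bhattacharyya, Halder, Lazarovich and Mj~\cite{BHLM}, for hyperbolic normal subgroups and for vertex groups of graphs of hyperbolic groups with quasi-isometrically embedded edge groups. When the fibers are uniformly finite, $h(\Lambda)=0$ follows by a much shorter argument than ours (Remark~\ref{r:finite}). For isometric actions, Minsky and Wang~\cite{MW} showed that every current carried by $\Lambda$ is a limit of closed geodesics of sublinear length in the target. A dimension question close to those of \cite{Kap} appears in \cite{DKLZ}. To our knowledge, neither Theorem~\ref{t:A} nor Corollary~\ref{c:B} was previously known. Finiteness of fibers cannot yield Theorem~\ref{t:A}: in Section~\ref{s:ex} we construct actions with cyclic point stabilizers and an uncountable fiber. The same examples show that $h(\Lambda)=0$ cannot be replaced by any fixed subexponential bound on complexity.

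The main step in the proof of Theorem~\ref{t:A} is to produce a large stabilizer from positive entropy. Choose a random leaf of $\Lambda$ according to a measure of maximal entropy, and let $z\in Z$ be the common image of its endpoints. Since $z$ can be read off from either endpoint, it carries only $o(n)$ information about a segment of the leaf of length $2n$. Now choose, independently, a second leaf containing the same segment, with image $z'$. The pair $(z,z')$ still carries only $o(n)$ information about the segment. If $z\ne z'$, however, this pair determines a center in $G$, and by thinness of triangles one half of the segment points towards that center. This is incompatible with positive entropy. So the distribution of $z$ has an atom, and recurrence of the leaf supplies many elements of its stabilizer.

The use of conditionally independent copies is borrowed from the entropy form of the Balog--Szemer\'edi--Gowers theorem~\cite{Tao}. The measure is built by Misiurewicz's method~\cite{Mis}, and Lemma~\ref{l:cond} adapts the classical description of entropy by conditioning on the past. The passage from entropy to dimension goes back to Furstenberg~\cite{Fur} and Bowen~\cite{Bowen}, and our covering estimate extends the one in \cite[Section~7]{Kap}. Some remaining questions are listed in Section~\ref{s:prob}.

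\section{Shannon entropy}

We refer to \cite{Wal} for background. In this section $U$ is a random variable with finitely many values, and $Y,Y'$ are random variables with values in compact metric spaces. We write $\HH(U)$ and $\HH(U\mid Y)$ for entropy and conditional entropy, adding the measure as a subscript when necessary. We use subadditivity and monotonicity of entropy without comment. If $(\mathcal P_j)$ is a refining sequence of finite Borel partitions with mesh tending to $0$, and $\mathcal P_j(Y)$ is the cell containing $Y$, then
\begin{equation}\label{e:mart}
\HH(U\mid Y)=\lim_{j\to\infty}\HH(U\mid\mathcal P_j(Y)).
\end{equation}
For probability measures $\mu,\mu'$ and $0\le t\le1$ one has
\begin{equation}\label{e:aff}
0\le \HH_{t\mu+(1-t)\mu'}(U)-t\HH_\mu(U)-(1-t)\HH_{\mu'}(U)\le\log2.
\end{equation}
Put $\eta(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, so that $0\le\eta\le\log 2$. The next two lemmas are standard.

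\begin{lem}[Fano's inequality]\label{l:fano}
Suppose that $U$ takes at most $N$ values. Let $R(y)$ be a set with at most $M$ elements, $M\ge1$, depending measurably on $y$. Let $\theta$ be the probability that $U\notin R(Y)$. Then
\[
\HH(U\mid Y)\le\eta(\theta)+\log M+\theta\log N.
\]
\end{lem}
\begin{proof}
Let $J$ be the indicator of the event $U\notin R(Y)$. Then $\HH(U\mid Y)\le\HH(J)+\HH(U\mid Y,J)$, and the last term is at most $(1-\theta)\log M+\theta\log N$.
\end{proof}

\begin{lem}\label{l:indep}
If $Y$ and $Y'$ are conditionally independent given $U$, then
\[
\HH(U\mid Y,Y')\ge\HH(U\mid Y)+\HH(U\mid Y')-\HH(U).
\]
\end{lem}
\begin{proof}
By \eqref{e:mart} we may assume that $Y,Y'$ take finitely many values. Conditional independence gives $\HH(U,Y,Y')=\HH(U,Y)+\HH(U,Y')-\HH(U)$. Subtract the inequality $\HH(Y,Y')\le\HH(Y)+\HH(Y')$.
\end{proof}

\section{Abstract algebraic laminations and convergence actions}\label{s:lam}

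\begin{conv}
Throughout, $G$ is a non-elementary word-hyperbolic group acting properly discontinuously and cocompactly by isometries on a proper geodesic space $(X,d_X)$ with base-point $x_0$. Put $|g|=d_X(x_0,gx_0)$, and write $(g,g')_u$ for the Gromov product of $gx_0$ and $g'x_0$ based at $ux_0$. Fix $\delta\ge0$ such that
\begin{equation}\label{e:hyp}
(g,g')_u\ge\min\{(g,c)_u,(c,g')_u\}-\delta\qquad\text{for all }g,g',c,u\in G.
\end{equation}
Fix a visual metric $d$ on $\partial G=\partial X$ with parameter $a>1$. Thus $d(p,q)$ agrees with $a^{-(p,q)_{x_0}}$ up to a bounded factor. The word \emph{lamination} means an abstract algebraic lamination on $G$, possibly empty.
\end{conv}

An action of $G$ by homeomorphisms on a compact metrizable space $Z$ is a \emph{convergence action} if every sequence of distinct elements of $G$ has a subsequence converging to a constant locally uniformly on the complement of some point. A point $z\in Z$ is a \emph{conical limit point} if there are distinct $u_k\in G$ and points $b\ne c$ in $Z$ such that $u_kz\to b$ and $u_k\to c$ locally uniformly on $Z-\{z\}$.

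We need the following standard facts; see \cite{Bow,BH,KB}. The limit set in $\partial G$ of a subgroup $P$ is denoted by $\partial P$.
\begin{enumerate}
\item[(F1)] The action of $G$ on $(\partial G,d)$ is a convergence action by bi-Lipschitz maps, with virtually cyclic point stabilizers. If $u_k^{-1}x_0\to p\in\partial G$, then a subsequence of $(u_k)$ converges to a constant locally uniformly on $\partial G-\{p\}$.
\item[(F2)] A subgroup $P\le G$ is either virtually cyclic, in which case $e(P)=0$, or contains a copy of $F_2$, in which case $e(P)>0$. In the second case $\partial P$ is infinite and lies in every nonempty closed $P$-invariant subset of $\partial G$. If $P$ has finite index then $\partial P=\partial G$.
\item[(F3)] The orders of the finite subgroups of $G$ are bounded.
\end{enumerate}

A non-constant Cannon--Thurston map has infinite image. Indeed, if the image is finite then a subgroup of finite index preserves each fiber, and by (F2) there is only one nonempty fiber.

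Call a lamination $L$ \emph{diagonally closed} if $L\cup\diag$ is an equivalence relation on $\partial G$. Cannon--Thurston laminations have this property, and the converse also holds.

\begin{lem}\label{l:quot}
Let $L\ne\partial^2G$ be a diagonally closed lamination, and let $Z$ be the quotient of $\partial G$ by $L\cup\diag$. Then $Z$ is compact and metrizable, the action of $G$ on $Z$ is a convergence action, and the quotient map $\pi$ is a non-constant Cannon--Thurston map with lamination $L$.
\end{lem}
\begin{proof}
The equivalence relation is closed in $\partial G\times\partial G$, so $Z$ is compact and metrizable. Suppose that $u_k\to q$ locally uniformly on $\partial G-\{p\}$. The preimage of a compact subset of $Z-\{\pi(p)\}$ is compact and misses $p$. Hence $u_k\to\pi(q)$ locally uniformly on $Z-\{\pi(p)\}$. The remaining assertions are immediate.
\end{proof}

\section{Laminary subshifts}

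\subsection{Chains}
Fix $C\ge1$ such that every point of $X$ is within $C/2$ of $Gx_0$.

\begin{defn}[Chains]
A \emph{chain} is a sequence $\omega=(g_i)_{i\in\mathbb Z}$ in $G$ such that $g_0=1$ and
\[
\big|\,|g_i^{-1}g_j|-|i-j|\,\big|\le C\qquad\text{for all }i,j\in\mathbb Z.
\]
Let $\Omega$ be the set of chains, with the product topology. We regard each $g_i$ as a function $\Omega\to G$. The \emph{shift} $\sigma:\Omega\to\Omega$ is defined by $g_i\circ\sigma=g_1^{-1}g_{i+1}$.
\end{defn}

Each $g_i$ is locally constant and takes finitely many values. The space $\Omega$ is compact and metrizable, $\sigma$ is a homeomorphism, and
\begin{equation}\label{e:coc}
g_{m+n}=g_m\cdot(g_n\circ\sigma^m)\qquad(m,n\in\mathbb Z).
\end{equation}
Directly from the definition,
\begin{equation}\label{e:gp}
(g_{\pm n},g_{\pm j})_1\ge n-\tfrac32C\quad(0\le n\le j),\qquad
(g_i,g_k)_{g_j}\le\tfrac32C\quad(i\le j\le k).
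\end{equation}
Hence, as $i\to\pm\infty$, the points $g_i(\omega)x_0$ converge to distinct points $\xi^\pm(\omega)\in\partial G$. We have $\xi^\pm\circ\sigma^m=g_m^{-1}\xi^\pm$. By \eqref{e:gp} and \eqref{e:hyp} there is a constant $C_1$ such that, for $n\ge0$ and either choice of sign,
\begin{equation}\label{e:close}
g_{\pm n}(\omega)=g_{\pm n}(\omega')\quad\Longrightarrow\quad d(\xi^\pm(\omega),\xi^\pm(\omega'))\le C_1a^{-n}.
\end{equation}
In particular $\xi^+$ and $\xi^-$ are continuous. By compactness there is $\epsilon_0>0$ with $d(\xi^-,\xi^+)\ge\epsilon_0$ on $\Omega$.

Every element of $\partial^2G$ has the form $g(\xi^-(\omega),\xi^+(\omega))$ with $g\in G$ and $\omega\in\Omega$. To see this, join the two points by a geodesic $\tau:\mathbb R\to X$, choose an orbit point within $C/2$ of each $\tau(i)$, and translate.

\subsection{Entropy and asymptotic points}

\begin{defn}[Entropy of a lamination]\label{d:ent}
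For a nonempty lamination $L$ put
\[
\Omega_L=\{\omega\in\Omega:(\xi^-(\omega),\xi^+(\omega))\in L\},\qquad W_n(L)=g_n(\Omega_L)\subseteq G.
\]
The set $\Omega_L$ is nonempty, closed and $\sigma$-invariant. By \eqref{e:coc} we have $W_{m+n}(L)\subseteq W_m(L)W_n(L)$, so we may define
\[
h(L)=\lim_{n\to\infty}\frac{\log\#W_n(L)}n=\inf_{n\ge1}\frac{\log\#W_n(L)}n.
\]
We also put $\Omega_\emptyset=\emptyset$ and $h(\emptyset)=0$.
\end{defn}

\begin{rem}\label{r:free}
Let $X$ be a Cayley tree of $F_r$, with $x_0=1$, and let $p_L(n)$ be the number of reduced words of length $n$ read along leaves of $L$. The vertices of a leaf through $1$ form a chain, so $p_L(n)\le\#W_n(L)$. Conversely, by \eqref{e:gp} a chain stays within $3C/2$ of the line joining its endpoints. So each element of $W_n(L)$ is a product $uwv$, where $|u|,|v|\le3C/2$ and $w$ is a possibly empty word of length at most $n+4C$ read along a leaf. It follows that $h(L)=\lim\frac1n\log p_L(n)$. Thus $h(L)=0$ if and only if $L$ is subexponentially growing in the sense of \cite{Kap}.
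\end{rem}

\begin{defn}[Asymptotic points]\label{d:asym}
A point $p\in\partial G$ is \emph{asymptotic} to $L$ if $p=g\xi^+(\omega)$ for some $g\in G$ and some $\omega\in\Omega$ such that all accumulation points of the sequence $(\sigma^i\omega)_{i\ge0}$ lie in $\Omega_L$. The set of such points is denoted by $\A_L$. It is $G$-invariant and contains $\E_L$.
\end{defn}

This is a version of a notion due to Jeon, Kapovich, Leininger and Ohshika~\cite{JKLO}. The next lemma is essentially contained in their paper. We give a proof in our notation.

\begin{lem}\label{l:B}
For a non-constant Cannon--Thurston map $\pi:\partial G\to Z$ we have $\E_\Lambda\subseteq\B\subseteq\A_\Lambda$.
\end{lem}
\begin{proof}
Suppose that $\pi^{-1}(z)$ has at least two points and that $z$ is conical, with $u_k,b,c$ as in the definition. After passing to a subsequence, $u_k\to\beta$ on $\partial G-\{\alpha\}$ for some $\alpha,\beta\in\partial G$. Both $\pi^{-1}(z)$ and its complement contain a point other than $\alpha$. Therefore $b=\pi(\beta)=c$, a contradiction. This proves the first inclusion.

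Now let $p\notin\A_\Lambda$. We show that $\pi(p)$ is conical. After a translation we may assume that $p=\xi^+(\omega)$. There are $i_k\to\infty$ with $\sigma^{i_k}\omega\to\omega'\notin\Omega_\Lambda$. Put $u_k=g_{i_k}(\omega)^{-1}$, $b=\pi(\xi^+(\omega'))$ and $c=\pi(\xi^-(\omega'))$. Then $b\ne c$ and $u_k\xi^\pm(\omega)\to\xi^\pm(\omega')$. Since $u_k^{-1}x_0\to p$, by (F1) we may assume that the $u_k$ are distinct and converge on $\partial G-\{p\}$ to a constant, which must be $\xi^-(\omega')$. So $u_kz\to c$ for every $z$ in the infinite set $\pi(\partial G)-\{\pi(p)\}$. By the convergence property on $Z$, a further subsequence converges to $c$ locally uniformly off a single point. As $u_k\pi(p)\to b\ne c$, that point is $\pi(p)$, and $\pi(p)$ is conical.
\end{proof}

\subsection{Measures of maximal entropy}
Many chains have the same endpoints, so $h(L)$ is in general smaller than the topological entropy of $(\Omega_L,\sigma)$. For this reason we measure the entropy of the position $g_n$ rather than that of the whole path, and we prove the variational principle in this form.

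\begin{lem}\label{l:var}
Let $L$ be a nonempty lamination. There is an ergodic $\sigma$-invariant Borel probability measure $\mu$ on $\Omega_L$ such that $\HH_\mu(g_n)\ge nh(L)$ for all $n\ge1$.
\end{lem}
\begin{proof}
Write $h=h(L)$ and $b_n=\log\#W_n(L)$. For each $N$ choose a probability measure $\lambda_N$ on $\Omega_L$ under which $g_N$ is uniformly distributed on $W_N(L)$. Put $\mu_N=\frac1N\sum_{i=0}^{N-1}\sigma^i_*\lambda_N$.

Let $N\ge2n$ and $0\le j<n$. By \eqref{e:coc}, $g_N$ is the product of $g_j$, of the factors $g_n\circ\sigma^i$ with $0\le i\le N-n$ and $i\equiv j\pmod n$, and of a last factor $g_l\circ\sigma^{N-l}$ with $0\le l<n$. The first and last factors have entropy at most $nb_1$ each. Hence
\[
Nh\le b_N=\HH_{\lambda_N}(g_N)\le2nb_1+\sum_{\substack{0\le i<N\\ i\equiv j\ (\mathrm{mod}\ n)}}\HH_{\sigma^i_*\lambda_N}(g_n).
\]
Sum over $j$, divide by $N$ and use concavity of entropy. This gives
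\[
nh\le\frac{2n^2b_1}N+\HH_{\mu_N}(g_n).
\]
Since $g_n$ is locally constant, $\mu\mapsto\HH_\mu(g_n)$ is weak-$*$ continuous. So every accumulation point of $(\mu_N)$ belongs to the set $\mathcal M$ of invariant probability measures on $\Omega_L$ with $\HH_\mu(g_n)\ge nh$ for all $n$. This set is therefore nonempty, and it is compact and convex.

For an invariant probability measure $\mu$ on $\Omega_L$ the sequence $\HH_\mu(g_n)$ is subadditive, by \eqref{e:coc}. Thus $\bar h(\mu)=\lim\frac1n\HH_\mu(g_n)=\inf\frac1n\HH_\mu(g_n)$ exists, and $\bar h(\mu)\le h$. By \eqref{e:aff} the function $\bar h$ is affine. Hence $\mathcal M=\{\bar h=h\}$ is a face of the set of invariant probability measures. By the Krein--Milman theorem $\mathcal M$ has an extreme point, and any such point is ergodic.
\end{proof}

\begin{lem}\label{l:cond}
For $\mu$ as in Lemma~\ref{l:var} and every $n\ge1$,
\[
\HH(g_n\mid\xi^-)\ge nh(L)\qquad\text{and}\qquad\HH(g_n\mid\xi^+\circ\sigma^n)\ge nh(L).
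\]
\end{lem}
\begin{proof}
Put $h=h(L)$ and $t_k=\HH(g_k)\ge kh$. We have $g_{-k}^{-1}g_n=g_{n+k}\circ\sigma^{-k}$ and $g_{-k}^{-1}=g_k\circ\sigma^{-k}$. By invariance of $\mu$,
\[
\HH(g_n\mid g_{-k})=\HH(g_n,g_{-k})-\HH(g_{-k})\ge t_{n+k}-t_k.
\]
If $t_{n+k}-t_k\le nh-\epsilon$ held for some $\epsilon>0$ and all large $k$, then summing along an arithmetic progression would contradict $t_k\ge kh$. Therefore
\begin{equation}\label{e:limsup}
\limsup_{k\to\infty}\HH(g_n\mid g_{-k})\ge nh.
\end{equation}

Let $\mathcal P$ be a finite Borel partition of $\partial G$ whose cells have $\xi^-_*\mu$-null boundaries. For each value of $g_{-k}$ choose a chain $\omega_0$ with that value, and use $\mathcal P(\xi^-(\omega_0))$ as a guess for $\mathcal P(\xi^-)$. By \eqref{e:close} the guess is correct unless $\xi^-$ lies within $C_1a^{-k}$ of a cell other than its own. The probability of this event tends to $0$ as $k\to\infty$. By Lemma~\ref{l:fano} with $M=1$ we get $\HH(\mathcal P(\xi^-)\mid g_{-k})\to0$. Since
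\[
\HH(g_n\mid g_{-k})\le\HH(g_n\mid\mathcal P(\xi^-))+\HH(\mathcal P(\xi^-)\mid g_{-k}),
\]
inequality \eqref{e:limsup} yields $\HH(g_n\mid\mathcal P(\xi^-))\ge nh$. There is a refining sequence of such partitions with mesh tending to $0$, generated by balls with null boundaries. Now \eqref{e:mart} gives the first assertion.

In the same way $\HH(g_{-n}\mid g_k)\ge t_{n+k}-t_k$, which leads to $\HH(g_{-n}\mid\xi^+)\ge nh$. Composing with $\sigma^n$ and using $g_{-n}\circ\sigma^n=g_n^{-1}$, we obtain the second assertion.
\end{proof}

\begin{rem}\label{r:finite}
The pair $(\xi^-,\xi^+)$ determines $g_n$ up to a number of choices bounded independently of $n$. If the fibers of $\pi$ have bounded cardinality, it follows that $\HH(g_n\mid\xi^-)$ is bounded for every measure on $\Omega_\Lambda$. In that case Lemma~\ref{l:cond} already shows that $h(\Lambda)=0$.
\end{rem}

\section{Hausdorff and packing dimensions}

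We refer to \cite{BP} and \cite[Section~6]{Kap} for the definitions. Both $\dim_H$ and $\dim_p$ are monotone, countably stable and invariant under bi-Lipschitz maps. For each of them, having dimension $0$ is invariant under bi-H\"older maps. One has $\dim_H\le\dim_p\le\overline{\dim}_B$, where $\overline{\dim}_B$ is the upper box dimension. By \cite{How}, for nonempty $A,A'\subseteq\partial G$,
\begin{equation}\label{e:prod}
\dim_HA+\dim_HA'\le\dim_H(A\times A'),\qquad\dim_p(A\times A')\le\dim_pA+\dim_pA'.
\end{equation}

Our lower bounds come from the Bishop--Jones theorem, in its version for Gromov-hyperbolic spaces.

\begin{prop}[{\cite{Pau}, \cite[Theorem~1.2.1]{DSU}}]\label{p:BJ}
Let $P\le G$ be a subgroup which is not virtually cyclic. Then the conical limit set of $P$ in $(\partial G,d)$ has Hausdorff dimension $e(P)/\log a$. In particular, $\dim_H\partial P\ge e(P)/\log a$.
\end{prop}

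The upper bound holds for all laminations simultaneously.

\begin{prop}\label{p:upper}
Let $s\ge0$ and let $\mathfrak L$ be any family of laminations, countable or not, with $h(L)\le s$ for all $L\in\mathfrak L$. Then
\[
\dim_p\Big(\bigcup_{L\in\mathfrak L}\A_L\Big)\le\frac s{\log a}\qquad\text{and}\qquad
\dim_p\Big(\bigcup_{L\in\mathfrak L}L\Big)\le\frac{2s}{\log a}.
\]
\end{prop}
\begin{proof}
For $n\ge1$ and a nonempty finite set $W\subseteq G$ put
\[
A(n,W)=\{\xi^+(\omega):\omega\in\Omega\text{ and }g_n(\sigma^{kn}\omega)\in W\text{ for all }k\ge0\}.
\]
On the chains in this definition $g_{kn}$ takes at most $(\#W)^k$ values, by \eqref{e:coc}. By \eqref{e:close}, for every $k$ the set $A(n,W)$ is covered by $(\#W)^k$ sets of diameter at most $C_1a^{-kn}$. Hence, for all $g\in G$,
\[
\dim_p gA(n,W)=\dim_pA(n,W)\le\overline{\dim}_BA(n,W)\le\frac{\log\#W}{n\log a}.
\]

Fix $\epsilon>0$. Let $A_\epsilon$ be the union of the sets $gA(n,W)$ over all triples $(g,n,W)$ with $\log\#W\le n(s+\epsilon)$. There are only countably many such triples, so $\dim_pA_\epsilon\le(s+\epsilon)/\log a$.

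Let $L\in\mathfrak L$ and let $p=g\xi^+(\omega)\in\A_L$, with $\omega$ as in Definition~\ref{d:asym}. Choose $n$ with $\log\#W_n(L)\le n(s+\epsilon)$. The set $\{g_n\in W_n(L)\}$ is an open neighborhood of $\Omega_L$ in the compact space $\Omega$. It therefore contains $\sigma^i\omega$ for all $i$ beyond some $i_0$. For $i>i_0$ we get
\[
p=gg_i(\omega)\,\xi^+(\sigma^i\omega)\in gg_i(\omega)A(n,W_n(L))\subseteq A_\epsilon.
\]
Thus $\bigcup_L\A_L\subseteq A_\epsilon$ for every $\epsilon>0$, which proves the first inequality. The second follows from \eqref{e:prod}, because $L\subseteq\A_L\times\A_L$.
\end{proof}

\section{Cannon--Thurston laminations and point stabilizers}\label{s:CT}

\begin{conv}
In Sections~\ref{ss:cen} and \ref{ss:atom}, $\pi:\partial G\to Z$ is a non-constant Cannon--Thurston map with $\Lambda\neq\emptyset$. We write $h=h(\Lambda)$ and $b_n=\log\#W_n(\Lambda)$, so that $b_n/n\to h$. Define a continuous map
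\[
\zeta=\pi\circ\xi^-=\pi\circ\xi^+:\Omega_\Lambda\to Z.
\]
It satisfies $\zeta\circ\sigma^m=g_m^{-1}\zeta$. Its image $K$ is compact, and for $z\in K$ the fiber $\pi^{-1}(z)$ has diameter at least $\epsilon_0$. Let $D\subseteq Z\times Z$ be the union of the $G$-translates of $K\times K-\diag$.
\end{conv}

\subsection{Centers of pairs of fibers}\label{ss:cen}

\begin{lem}\label{l:center}
There are a constant $M_0$ and a Borel map $y\mapsto\mathfrak c(y)$ from $D$ to the set of finite subsets of $G$ such that $1\le\#\mathfrak c(y)\le M_0$ and $\mathfrak c(gy)=g\mathfrak c(y)$ for all $y\in D$ and $g\in G$.
\end{lem}
\begin{proof}
For $y=(z,z')\in D$ put $I(y)=\{g\in G:g^{-1}y\in K\times K\}$. This set is nonempty, and $I(gy)=gI(y)$.

We claim that $I(y)$ is finite. Otherwise there are distinct $u_k\in G$ with $u_kz,u_kz'\in K$. After passing to a subsequence, $u_k$ converges to a constant locally uniformly on $\partial G-\{\alpha\}$ for some $\alpha$. The compact sets $\pi^{-1}(z)$ and $\pi^{-1}(z')$ are disjoint, so one of them, say the first, misses $\alpha$. Then the diameter of $\pi^{-1}(u_kz)=u_k\pi^{-1}(z)$ tends to $0$. This contradicts $u_kz\in K$.

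For each $g$ the condition $g\in I(y)$ is closed in $y$. So $I$ is a Borel map from $D$ to the countable set of nonempty finite subsets of $G$. The group $G$ acts on that set by left multiplication, with finite stabilizers. Choose one representative in each orbit, and put
\[
\mathfrak c(y)=\{g\in G:gI_0=I(y)\},
\]
where $I_0$ represents the orbit of $I(y)$. This is Borel and equivariant. Each $\mathfrak c(y)$ is a coset of a finite subgroup, so its cardinality is bounded by (F3).
\end{proof}

The next lemma says that $y$ predicts the midpoint of any segment of a chain, up to boundedly many choices, from at least one of the two ends of the segment.

\begin{lem}\label{l:half}
There is a constant $M\ge1$ with the following property. For every $n\ge1$ there are sets $R_n(y)\subseteq G$ with $\#R_n(y)\le M$, depending measurably on $y\in D$, such that for every chain $(g_i)$ and every $y\in D$
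\[
g_n\in R_n(y)\qquad\text{or}\qquad g_{2n}^{-1}g_n\in R_n(g_{2n}^{-1}y).
\]
\end{lem}
\begin{proof}
Put $C_2=\frac32C+\delta$. For $c\in G$ let
\[
S_n(c)=\{g\in G:\big||g|-n\big|\le C\text{ and }(1,c)_g\le C_2\},
\]
and let $R_n(y)=\bigcup_{c\in\mathfrak c(y)}S_n(c)$. If $g\in S_n(c)$ then $(g,c)_1=|g|-(1,c)_g\ge n-C-C_2$. So for $g,g'\in S_n(c)$, inequality \eqref{e:hyp} gives
\[
|g^{-1}g'|=|g|+|g'|-2(g,g')_1\le4C+2C_2+2\delta.
\]
Hence $\#R_n(y)\le M:=M_0\cdot\#\{g:|g|\le4C+2C_2+2\delta\}$.

Now take a chain and any $c\in\mathfrak c(y)$. By \eqref{e:gp} we have $(1,g_{2n})_{g_n}\le\frac32C$. By \eqref{e:hyp}, either $(1,c)_{g_n}\le C_2$ or $(g_{2n},c)_{g_n}\le C_2$. In the first case $g_n\in S_n(c)$. In the second case, translating by $g_{2n}^{-1}$ gives $g_{2n}^{-1}g_n\in S_n(g_{2n}^{-1}c)$, and $g_{2n}^{-1}c\in\mathfrak c(g_{2n}^{-1}y)$.
\end{proof}

\subsection{Positive entropy forces a large stabilizer}\label{ss:atom}
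Let $\mu$ be a measure on $\Omega_\Lambda$ given by Lemma~\ref{l:var}, and put $\nu=\zeta_*\mu$.

\begin{prop}\label{p:atom}
If $h>0$ then $\nu$ has an atom.
\end{prop}
\begin{proof}
We assume that $\nu$ has no atoms and show that $h=0$. Fix $n\ge1$ and put
\[
U=g_n,\qquad V=g_n\circ\sigma^n,\qquad\text{so that } UV=g_{2n}.
\]
Both $U$ and $V$ take values in $W_n(\Lambda)$. Hence $\HH(U),\HH(V)\le b_n$ and $\HH(U,V)\le2b_n$. The variable $\zeta$ is a function of $\xi^-$, and $\zeta\circ\sigma^{2n}$ is a function of $\xi^+\circ\sigma^{2n}$. Lemma~\ref{l:cond}, applied with $2n$ in place of $n$, gives
\begin{equation}\label{e:one}
\HH(U,V\mid\zeta)\ge2nh,\qquad\HH(U,V\mid\zeta\circ\sigma^{2n})\ge2nh.
\end{equation}

For each value $w$ of $(U,V)$ let $\Omega_w\subseteq\Omega_\Lambda$ be the set on which it is taken. Define a probability measure on $\Omega_\Lambda\times\Omega_\Lambda$ by
\[
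\widehat\mu=\sum_{w:\ \mu(\Omega_w)>0}\frac{\mu|_{\Omega_w}\otimes\mu|_{\Omega_w}}{\mu(\Omega_w)}.
\]
Let $(\omega,\omega')$ have distribution $\widehat\mu$. Each of $\omega,\omega'$ has distribution $\mu$. They have the same value of $(U,V)$, and they are conditionally independent given that value. Put
\[
Y=(\zeta(\omega),\zeta(\omega')),\qquad
Y^*=(\zeta(\sigma^{2n}\omega),\zeta(\sigma^{2n}\omega'))=(UV)^{-1}Y.
\]
Apply Lemma~\ref{l:indep} to the two coordinates of $Y$, and then to those of $Y^*$. Together with \eqref{e:one} this gives
\begin{equation}\label{e:lower}
\HH(U,V\mid Y)\ge4nh-2b_n,\qquad\HH(U,V\mid Y^*)\ge4nh-2b_n.
\end{equation}

We now bound the same quantities from above. As $\nu$ has no atoms, the diagonal of $Z\times Z$ is $\nu\otimes\nu$-null. The measure $\widehat\mu$ is absolutely continuous with respect to $\mu\otimes\mu$. So $Y$ and $Y^*$ lie in $D$ almost surely. Let $\theta$ be the probability that $U\notin R_n(Y)$, and let $\theta^*$ be the probability that $V^{-1}\notin R_n(Y^*)$. Since $V^{-1}=g_{2n}^{-1}g_n$, Lemma~\ref{l:half} says that these two events are disjoint. Thus $\theta+\theta^*\le1$. By Lemma~\ref{l:fano},
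\begin{align*}
\HH(U,V\mid Y)&\le\HH(V)+\HH(U\mid Y)\le b_n+\log(2M)+\theta b_n,\\
\HH(U,V\mid Y^*)&\le\HH(U)+\HH(V\mid Y^*)\le b_n+\log(2M)+\theta^*b_n.
\end{align*}
Adding these inequalities and comparing with \eqref{e:lower}, we find
\[
8nh-4b_n\le3b_n+2\log(2M).
\]
The constant $M$ does not depend on $n$. Dividing by $n$ and letting $n\to\infty$ gives $8h\le7h$. Hence $h=0$.
\end{proof}

\begin{prop}\label{p:stab}
If $z$ is an atom of $\nu$ then $e(G_z)\ge h$.
\end{prop}
\begin{proof}
The set $\zeta^{-1}(Gz)$ is $\sigma$-invariant and has positive measure. By ergodicity, $\nu(Gz)=1$. Given $0<\epsilon<1/2$, choose a finite set $F\subseteq G$ with $\nu(Fz)>1-\epsilon$. Put
\[
B_n=\{g\in G_z:|g|\le n+C+2\max_{f\in F}|f|\}.
\]
Both $\zeta$ and $\zeta\circ\sigma^n=g_n^{-1}\zeta$ have distribution $\nu$. So with probability at least $1-2\epsilon$ there are $f,f'\in F$ with $\zeta=fz$ and $g_n^{-1}\zeta=f'z$. In that case $f^{-1}g_nf'$ fixes $z$, and $g_n\in FB_nF^{-1}$. Lemma~\ref{l:fano}, with $Y$ constant, gives
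\[
nh\le\HH(g_n)\le\log2+2\log\#F+\log\#B_n+2\epsilon b_n.
\]
Dividing by $n$ and letting $n\to\infty$, we get $h\le e(G_z)+2\epsilon h$. Now let $\epsilon\to0$.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Put $h=h(\Lambda)$. By Lemma~\ref{l:B} and Proposition~\ref{p:upper},
\begin{equation}\label{e:up}
\E_\Lambda\subseteq\B,\qquad\dim_p\B\le\frac h{\log a},\qquad\dim_p\Lambda\le\frac{2h}{\log a}.
\end{equation}
We claim that for every $z\in\pi(\partial G)$
\begin{equation}\label{e:low}
\dim_H\E_\Lambda\ge\frac{e(G_z)}{\log a},\qquad\dim_H\Lambda\ge\frac{2e(G_z)}{\log a}.
\end{equation}
This is trivial if $P=G_z$ is virtually cyclic, so assume that it is not. The fiber $\pi^{-1}(z)$ is nonempty, closed and $P$-invariant. By (F2) it contains the infinite set $\partial P$. Thus $\partial P\subseteq\E_\Lambda$, and Proposition~\ref{p:BJ} gives the first inequality. Choose disjoint nonempty relatively open sets $O_1,O_2\subseteq\partial P$. By (F2) the action of $P$ on $\partial P$ is minimal, so the $P$-translates of each $O_i$ cover $\partial P$. Hence $\dim_HO_i=\dim_H\partial P$. Since $O_1\times O_2\subseteq\Lambda$, the second inequality follows from \eqref{e:prod}.

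Comparing \eqref{e:up} and \eqref{e:low}, we see that $e(G_z)\le h$ for all $z\in\pi(\partial G)$. If $h=0$, equality holds for every such $z$. If $h>0$, equality holds for some such $z$ by Propositions~\ref{p:atom} and \ref{p:stab}. For this $z$ the bounds \eqref{e:up} and \eqref{e:low} agree, which gives all the dimension formulas. The last assertion follows from (F2).
\end{proof}

\section{Ending laminations, trees and free group automorphisms}\label{s:app}

\subsection{Subgroups and ending laminations}

\begin{proof}[Proof of Corollary~\ref{c:B}]
The actions of $G$ on $\partial\Gamma$ and on $\partial\mathbb H^n$ are convergence actions. Point stabilizers are virtually cyclic in the first case. In the second case they are virtually abelian, and hence virtually cyclic by (F2). In particular $G$ has no global fixed point, so the Cannon--Thurston map is non-constant. Theorem~\ref{t:A} applies.
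\end{proof}

Mitra~\cite{M98} proved that the Cannon--Thurston map exists whenever $G$ is a non-elementary word-hyperbolic normal subgroup of a word-hyperbolic group $\Gamma$. So Corollary~\ref{c:B} applies to $F_r\le F_r\rtimes_\phi\mathbb Z$ for every atoroidal $\phi$, since this group is word-hyperbolic~\cite{Br}. It also applies to the extension of $F_r$ by any purely atoroidal convex cocompact subgroup of $\Out(F_r)$, which is word-hyperbolic by~\cite{DT}. The ending lamination $\Lambda_\phi$ of an atoroidal $\phi$ is contained in $\Lambda$ by~\cite{M97}. Hence $\Lambda_\phi$ is subexponentially growing, by Remark~\ref{r:free}, and $\Lambda_\phi$ and $\E_{\Lambda_\phi}$ have packing dimension $0$. These statements answer Problems~10.1, 10.2 and 10.4 of \cite{Kap}.

\subsection{Dual laminations of trees}
Let $T\in\cvbar$ have dense orbits and let $\overline T$ be its metric completion. Arc stabilizers in $T$ are trivial, and Levitt and Lustig~\cite{LL} constructed an equivariant surjection $\mathcal Q:\partial F_r\to\overline T\cup\partial T$ under which each point of $\partial T$ has exactly one preimage. By \cite{CHL}, the dual lamination of $T$ is
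\[
L(T)=\{(p,q)\in\partial^2F_r:\mathcal Q(p)=\mathcal Q(q)\}.
\]
By Reynolds~\cite{Rey}, an arational tree in the boundary of Outer space has dense orbits, and it is either free or dual to an arational measured lamination on a surface with one boundary component. In both cases its point stabilizers are cyclic.

\begin{cor}\label{c:trees}
Let $T\in\cvbar$ have dense orbits and put $L=L(T)$. Then $h(L)=\max_{x\in T}e(\Stab(x))$, and
\[
\dim_H\E_L=\dim_p\E_L=\frac{h(L)}{\log a},\qquad\dim_HL=\dim_pL=\frac{2h(L)}{\log a}.
\]
In particular, if $T$ is arational then $L$ is subexponentially growing and these dimensions are $0$.
\end{cor}
\begin{proof}
The lamination $L$ is diagonally closed and differs from $\partial^2F_r$. By Lemma~\ref{l:quot}, Theorem~\ref{t:A} applies to it. The point stabilizers of the quotient are the stabilizers of the points of $\overline T\cup\partial T$. The stabilizer of a point of $\partial T$ fixes a point of $\partial F_r$, so it is cyclic. An element fixing $x\in\overline T-T$ has translation length $0$. It therefore fixes a point of $T$ and the arc from that point to $x$, so it is trivial. Thus only the points of $T$ matter for the maximum.
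\end{proof}

\subsection{A Birman--Series theorem for free groups}

\begin{proof}[Proof of Theorem~\ref{t:C}]
All visual metrics on $\partial F_r$ are bi-H\"older equivalent, so we may take $X$ to be a Cayley tree. For an attracting lamination $L$, Hilion and Levitt~\cite{HL} proved that $p_L(n)=O(n^2)$; see also \cite[Section~8]{Kap}. So $h(L)=0$ by Remark~\ref{r:free}. The laminations in (2) have entropy $0$ by Corollary~\ref{c:trees}, and those in (3) by Theorem~\ref{t:A}. Now apply Proposition~\ref{p:upper} with $s=0$.
\end{proof}

\section{Examples}\label{s:ex}

In this section $G=F_r$, the space $X$ is a Cayley tree, and points of $\partial F_r$ are infinite reduced words. For a nontrivial finitely generated malnormal subgroup $P\le F_r$ put
\[
L_P=\bigcup_{g\in F_r}g(\partial P\times\partial P-\diag).
\]
Only finitely many translates of the convex hull of $\partial P$ contain a given vertex, so $L_P$ is closed. For $g\notin P$ we have $\partial P\cap g\partial P=\partial(P\cap gPg^{-1})=\emptyset$. So $L_P$ is a diagonally closed lamination.

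\begin{rem}\label{r:ex}
Let $r\ge3$ and let $P$ be a proper non-cyclic free factor. By Lemma~\ref{l:quot}, $L_P$ is a Cannon--Thurston lamination, and $P$ is a point stabilizer. So the dimensions in Theorem~\ref{t:A} can be positive. This is essentially the example mentioned in the introduction of \cite{Kap} in the language of dual laminations.
\end{rem}

We now intersect infinitely many laminations of this form. Matsuda, Oguni and Yamagata~\cite{MOY} used nested malnormal subgroups in a similar way to construct convergence actions. For $A\subseteq\partial F_r$ let $S(A,n)$ be the set of prefixes of length $n$ of points of $A$.

\begin{lem}\label{l:mal}
Let $P\le F_r$ be finitely generated and non-cyclic, and let $n,k\ge1$. There is a finitely generated non-cyclic subgroup $P'\le P$, malnormal in $P$, such that $S(\partial P',n)=S(\partial P,n)$ and every nontrivial element of $P'$ has cyclically reduced length greater than $k$ in $F_r$.
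\end{lem}
\begin{proof}
Fix a free basis $B$ of $P$. Each word in $S(\partial P,n)$ determines a nonempty open subset of $\partial P$, which contains a cylinder with respect to $B$. So there are reduced words $u_1,\dots,u_m$ over $B$, with $m\ge2$, such that $S(A,n)=S(\partial P,n)$ for every $A\subseteq\partial P$ meeting the cylinders of all the $u_j$.

Choose $w_1,\dots,w_m$ independently and uniformly among the reduced words over $B$ of length at most $\ell$, and let $P'$ be the subgroup they generate. By a theorem of Jitsukawa~\cite{Jit} (see also \cite{BMNVW}), $P'$ is malnormal in $P$ with probability tending to $1$ as $\ell\to\infty$. Also with probability tending to $1$, each $w_j$ has length at least $\ell/2$, and no two of the $2m$ words $w_j^{\pm1}$ share a prefix longer than $\ell/8$. The probability that $w_j$ begins with $u_j$ for every $j$ stays bounded away from $0$. So for large $\ell$ some choice has all these properties.

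For such a choice, in a cyclically reduced product of the $w_j^{\pm1}$ at most $\ell/8$ letters cancel at each end of each factor. So $P'$ has rank $m$, and its nontrivial elements have cyclically reduced length at least $\ell/4$ over $B$. Since $P$ is undistorted, their cyclically reduced length in $F_r$ exceeds $k$ when $\ell$ is large. Finally, for large $\ell$ the point $w_j^{+\infty}\in\partial P'$ begins with $u_j$.
\end{proof}

\begin{prop}\label{p:sharp}
Let $r\ge2$ and let $f:\mathbb N\to[1,\infty)$ satisfy $\log f(n)=o(n)$. There is a convergence action of $F_r$ with cyclic point stabilizers and with a Cannon--Thurston map $\pi$ such that some fiber of $\pi$ is uncountable and $p_\Lambda(n)\ge f(n)$ for infinitely many $n$.
\end{prop}
\begin{proof}
Put $P_1=F_r$ and $n_1=1$. Given $P_k$ and $n_k$, let $P_{k+1}$ be provided by Lemma~\ref{l:mal} for $P_k,n_k,k$. The set $\partial P_{k+1}$ is a Cantor set of positive Hausdorff dimension, so $\#S(\partial P_{k+1},n)$ grows exponentially in $n$. Choose $n_{k+1}>n_k$ so that $\#S(\partial P_{k+1},n_{k+1})\ge f(n_{k+1})$ and every word in $S(\partial P_{k+1},n_k)$ has at least two extensions in $S(\partial P_{k+1},n_{k+1})$.

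Malnormality is transitive, so each $P_k$ is malnormal in $F_r$. Hence $\Lambda=\bigcap_kL_{P_k}$ is a diagonally closed lamination. Suppose that $(u^{-\infty},u^{+\infty})\in\Lambda$ for some $u\ne1$. For each $k$ there is $g$ with $u^{+\infty}\in g\partial P_k$. Then $ug\partial P_k$ meets $g\partial P_k$, so $g^{-1}ug\in P_k$. This is impossible once $k$ exceeds the cyclically reduced length of $u$. Thus $\Lambda$ has no periodic leaves. By Lemma~\ref{l:quot} it is the lamination of a surjective Cannon--Thurston map $\pi$. By (F2), a non-cyclic point stabilizer would have its limit set inside a fiber and would give a periodic leaf. So all point stabilizers are cyclic.

Let $A=\bigcap_k\partial P_k$. This set lies in a single fiber of $\pi$. We have $S(\partial P_j,n_k)=S(\partial P_k,n_k)$ for $j\ge k$, so $S(A,n_k)=S(\partial P_k,n_k)$ by compactness. By the choice of the $n_k$, the set $A$ is a Cantor set. Every letter begins some point of $A$, because $n_1=1$ and $P_1=F_r$. So every prefix of a point of $A$ is read along a leaf of $\Lambda$ passing through $1$. Therefore $p_\Lambda(n_k)\ge f(n_k)$ for all $k\ge2$.
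\end{proof}

\section{Open problems}\label{s:prob}

By Proposition~\ref{p:sharp}, no single subexponential complexity bound holds for all convergence actions with cyclic point stabilizers. The situation of Corollary~\ref{c:B} may be more rigid.

\begin{prob}
Let $G$ be a non-elementary word-hyperbolic subgroup of a word-hyperbolic group, and suppose that the Cannon--Thurston map exists and is not injective. Is $\#W_n(\Lambda)$ bounded by a polynomial in $n$?
\end{prob}

Theorem~\ref{t:A} shows that the critical exponents of the point stabilizers have a maximum. A stronger finiteness property is conceivable.

\begin{prob}
In the setting of Theorem~\ref{t:A}, let $\epsilon>0$. Are there only finitely many $G$-orbits of points $z\in\pi(\partial G)$ with $e(G_z)\ge\epsilon$?
\end{prob}

\end{document}
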